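# WHEN IS AN I.I.D. DEGREE SEQUENCE GRAPHICAL? A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

Arratia and Liggett gave conditions on a positive integer valued random variable $D$ under which $n$ independent copies of $D$ are the degrees of a simple graph with probability that tends to $0$, tends to $\frac12$, or stays away from both values. We give a short proof of their whole theorem, using only the Erdős–Gallai criterion, the variance of a binomial distribution and Markov's inequality. The proof removes one of their hypotheses, and gives a necessary and sufficient condition in the critical case $P(D\ge n)\sim c/n$.

**1. Introduction and statement of results.** Vertex degrees in large networks often have heavy tails; see the survey of Albert and Barabási (2002). A natural way to build this feature into a random graph is to draw the degrees independently from a chosen distribution, and then to pick a simple graph with those degrees. Britton, Deijfen and Martin-Löf (2006) discuss several constructions of this kind. The second step is possible only if such a graph exists, so one wants to know how often it does.

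Arratia and Liggett (2005) showed that the answer changes when the tail of the distribution is of order $1/n$. Later work has dealt with special tails or with related models. Ostroumova Prokhorenkova and Samosvat (2014) obtained a rate of convergence for regularly varying tails of index between 1 and 2, and Chen and Olvera-Cravioto (2013) proved an analogue for directed graphs with finite mean degree. Power laws with a cutoff were studied, in part heuristically and numerically, by Del Genio, Gross and Bassler (2011), Baek, Kim, Ha and Jeong (2012) and Valigi, Serrano, Castellano and Cirigliano (2025). We know of no proof of the full theorem of Arratia and Liggett other than their own, and the purpose of this paper is to give a simpler one.

Call a finite sequence graphical if it lists the degrees of a graph without loops or multiple edges. The one nontrivial result that we quote is the theorem of Erdős and Gallai (1960): positive integers $d_1\ge\cdots\ge d_n$ form a graphical sequence if and only if their sum is even and

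$$
\sum_{i=1}^j d_i\le j(j-1)+\sum_{i=j+1}^n\min(j,d_i),\qquad 1\le j\le n. \tag{1.1}
$$

Let $D,D_1,D_2,\ldots$ be i.i.d. with values in $\{1,2,\ldots\}$. Put

$$
P_n=P\big((D_1,\ldots,D_n)\text{ is graphical}\big),
$$

and write $\Lambda$ for the set of subsequential limits of $P_n$.

THEOREM. *Assume that $D$ is even with probability strictly between $0$ and $1$.*

(a) *If $nP(D\ge n)\to\infty$, then $\Lambda=\{0\}$.*

(b) *If $nP(D\ge n)\to c\in(0,\infty)$ and*

$$
\sum_n\Big[\frac cn-P(D\ge n)\Big]=\infty, \tag{1.2}
$$

*then $\Lambda=\{0\}$.*

(c) *If $nP(D\ge n)\to c\in(0,\infty)$ and*

$$
\sum_n\Big|\frac cn-P(D\ge n)\Big|<\infty, \tag{1.3}
$$

*then $\Lambda\subset(0,\frac12)$.*

(d) *If either $ED<\infty$ or*

$$
\sup_n n(\log n)P(D\ge n)<\infty, \tag{1.4}
$$

*then $\Lambda=\{\frac12\}$.*

This is the theorem of Arratia and Liggett, with one improvement. In part (c) they also assume that $n^2P(D=n)$ is eventually bounded away from $0$ and $\infty$, and we do not need this.

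Our proof is organized around the truncated mean $\mu(x)=E\min(x,D)$ and the quantity

$$
\delta_n=\max\{\mu(n)-\mu(x)-\mu(y):\ xy=n,\ x,y\ge1\},
$$

where $x$ and $y$ are real. At no extra cost, it gives the following sharp form of parts (b) and (c).

COROLLARY. *Assume that $0<P(D\text{ is even})<1$ and $nP(D\ge n)\to c\in(0,\infty)$. Then $\Lambda=\{0\}$ if and only if $\delta_n\to\infty$, and $\Lambda\subset(0,\frac12)$ if and only if $\sup_n\delta_n<\infty$.*

The original proof represents the order statistics of the sample by sums of exponential variables. For part (c), it estimates them in three separate ranges, uses the law of the iterated logarithm and a fourth moment bound, and ends with an argument for asymptotic independence from the parity of the sum. Two observations let us avoid all of this. First, (1.1) can be replaced by inequalities for the function $x\mapsto\sum_i\min(x,D_i)$. Its values are sums of i.i.d. variables, and one elementary estimate controls them all at once. Second, we can afford to condition on the event that no degree exceeds $\varepsilon n$. The degrees are then still i.i.d., and (1.1) becomes so likely that a union bound takes care of parity.

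Several ingredients are not new. The parity identity and the argument for part (a) are those of Arratia and Liggett; we add only a truncation. Lemma 1(i) is the usual edge count behind (1.1), applied to two sets of vertices as in Koren (1973). The first inequality in (2.3) is a standard bound for a sum of largest terms [see Ogryczak and Tamir (2003)], and Ostroumova Prokhorenkova and Samosvat (2014) also treat the left side of (1.1) by cutting at a threshold. Lemma 2 is the classical estimate for the $L^1$ distance between empirical and true distribution functions [see del Barrio, Giné and Matrán (1999) or Bobkov and Ledoux (2019)]. We include proofs of all of these.

**2. Proof of the Theorem.** We take the four parts in order. Parts (b)–(d) rest on Lemmas 1 and 2, and parts (c) and (d) are two applications of a single lower bound, Lemma 3. Parity comes first.

PROPOSITION. *If $0<P(D\text{ is even})<1$ and $m=m(n)\to\infty$, then*

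$$
P\Big(D_1+\cdots+D_n\text{ is even},\ \max_{i\le n}D_i\le m\Big)=\tfrac12P(D\le m)^n+o(1).
$$

PROOF. An integer $s$ is even or odd according as $\frac12[1+(-1)^s]$ is $1$ or $0$. By independence, the probability on the left therefore equals

$$
\tfrac12P(D\le m)^n+\tfrac12\big(E[(-1)^D;\,D\le m]\big)^n .
$$

The expectation converges to $E(-1)^D\in(-1,1)$, so its $n$th power tends to $0$. □

Next we replace (1.1) by conditions that do not involve ordering the degrees. Given positive integers $d_1,\ldots,d_n$ and a real $x\ge0$, set

$$
N(x)=\#\{i:d_i>x\},\qquad L(x)=\sum_{i=1}^n\min(x,d_i)=\int_0^xN(u)\,du .
$$

LEMMA 1. (i) *If $d_1,\ldots,d_n$ is graphical, then for all $x,y\ge0$,*

$$
L(n)-L(x)-L(y)\le N(x)N(y). \tag{2.1}
$$

(ii) *The sequence is graphical if its sum is even and there is a real $m\ge\max_id_i$ such that*

$$
L(x)+L(y)-L(m)\ge n+m\quad\text{whenever }xy=n\text{ and }0<x\le y\le m. \tag{2.2}
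$$

PROOF. (i) In a simple graph with these degrees, count the ordered pairs $(i,k)$ of adjacent vertices with $d_i>y$. Their number is

$$
\sum_{i:\,d_i>y}d_i\ge L(n)-L(y).
$$

At most $N(y)N(x)$ of these pairs have $d_k>x$. The remaining pairs number at most $\sum_{k:\,d_k\le x}d_k\le L(x)$.

(ii) Relabel so that $d_1\ge\cdots\ge d_n$, and fix $1\le j\le n$. We check (1.1). If $j>m$, its left side is at most $j(j-1)$. If $jm<n$, its left side is at most $n-1$, while its right side is at least $j(j-1)+n-j\ge n-1$.

In the remaining case, both $j$ and $t=n/j$ are at most $m$. Since $L(m)=\sum_id_i$,

$$
\sum_{i=1}^jd_i\le jt+\sum_{i=1}^n(d_i-t)^+=n+L(m)-L(t). \tag{2.3}
$$

On the other hand,

$$
j(j-1)+\sum_{i=j+1}^n\min(j,d_i)\ge j(j-1)+L(j)-j^2\ge L(j)-m .
$$

So (1.1) follows from (2.2) with $\{x,y\}=\{j,t\}$. □

PROOF OF PART (a). The terms of a graphical sequence are at most $n-1$ and have an even sum. The Proposition with $m=n-1$ thus gives, whatever the tail of $D$,

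$$
P_n\le\tfrac12[1-P(D\ge n)]^n+o(1)\le\tfrac12e^{-nP(D\ge n)}+o(1). \tag{2.4}
$$

In case (a), the right side tends to $0$. □

In each of the other cases, $nP(D\ge n)$ has a finite limit $c$. In case (d) this limit is $0$, by (1.4) or by the bound $nP(D\ge n)\le E[D;D\ge n]$. From now on, then, we assume that $uP(D>u)\to c\in[0,\infty)$ as $u\to\infty$ through the reals, and we put

$$
C=\sup_{u>0}uP(D>u)<\infty .
$$

Since $\mu(x)=\int_0^xP(D>u)\,du$, for each integer $j\ge1$ and each fixed real $s\ge1$ we have

$$
\mu(j)=\sum_{l=1}^jP(D\ge l),\qquad\lim_{n\to\infty}[\mu(n)-\mu(n/s)]=c\log s. \tag{2.5}
$$

The functions $N$ and $L$ will now be those of the sample $D_1,\ldots,D_n$.

LEMMA 2. *For any distribution satisfying $P(D>u)\le C/u$ for all $u>0$, and any $m>0$, the random variable*

$$
R_m=\sup_{0\le x\le m}|L(x)-n\mu(x)|
$$

*satisfies $ER_m\le2\sqrt{Cmn}$.*

PROOF. The count $N(u)$ is binomial, with mean $nP(D>u)$ and variance at most $Cn/u$. Hence

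$$
ER_m\le\int_0^mE|N(u)-nP(D>u)|\,du\le\int_0^m\sqrt{Cn/u}\,du=2\sqrt{Cmn}.\qquad\square
$$

PROOF OF PART (b). Choose $x,y$ attaining the maximum that defines $\delta_n$. If the sample is graphical, then (2.1) gives

$$
n\delta_n\le N(x)N(y)+3R_n .
$$

Separating the diagonal terms in the product and using $xy=n$, we find that

$$
E[N(x)N(y)]\le n+n^2P(D>x)P(D>y)\le(1+C^2)n .
$$

Markov's inequality and Lemma 2 now yield

$$
\delta_nP_n\le1+C^2+6\sqrt C. \tag{2.6}
$$

It remains to see that $\delta_n\to\infty$. Fix an integer $j\ge1$ and use the pair $(j,n/j)$ in the definition of $\delta_n$. By (2.5),

$$
\liminf_{n\to\infty}\delta_n\ge c\log j-\mu(j)\ge\sum_{l=1}^j\Big[\frac cl-P(D\ge l)\Big]-c .
$$

By (1.2), the right side tends to infinity with $j$. □

The next lemma supplies the lower bounds in both of the remaining parts.

LEMMA 3. *Fix $0<\varepsilon<1$ and $a>1+\varepsilon$. If $n\to\infty$ through integers for which*

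$$
\mu(x)+\mu(y)-\mu(\varepsilon n)\ge a\quad\text{whenever }xy=n\text{ and }0<x\le y\le\varepsilon n, \tag{2.7}
$$

*then*

$$
\liminf P_n\ge e^{-c/\varepsilon}\Big(\frac12-\frac{6\sqrt{C\varepsilon}}{a-1-\varepsilon}\Big). \tag{2.8}
$$

PROOF. Let $m=\varepsilon n$ and $B=\{\max_{i\le n}D_i\le m\}$, so that $P(B)\to e^{-c/\varepsilon}$. Given $B$, the variables $D_1,\ldots,D_n$ are i.i.d. copies of a variable $\widetilde D$ whose law is that of $D$ given $D\le m$. Let $\widetilde\mu$ be its truncated mean. For $0\le u\le m$,

$$
P(\widetilde D>u)=\frac{P(D>u)-P(D>m)}{1-P(D>m)},
$$

and hence

$$
P(D>u)-P(D>m)\le P(\widetilde D>u)\le P(D>u). \tag{2.9}
$$

By the upper bound, Lemma 2 applies to $\widetilde D$ with the same $C$. Thus $\widetilde R=\sup_{0\le x\le m}|L(x)-n\widetilde\mu(x)|$ satisfies

$$
E[\widetilde R\mid B]\le2n\sqrt{C\varepsilon}.
$$

Let $x,y$ be as in (2.7), and note that $x\le\sqrt n$. Integrating (2.9) gives

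$$
\widetilde\mu(x)\ge\mu(x)-xP(D>m)\ge\mu(x)-\frac{C}{\varepsilon\sqrt n},\qquad
\widetilde\mu(m)-\widetilde\mu(y)\le\mu(m)-\mu(y).
$$

Therefore, simultaneously for all such $x,y$,

$$
L(x)+L(y)-L(m)\ge n\Big(a-\frac C{\varepsilon\sqrt n}\Big)-3\widetilde R .
$$

Let $F$ be the event that (2.2) fails. Since $n+m=n(1+\varepsilon)$, Markov's inequality gives

$$
P(F\mid B)\le P\Big(3\widetilde R>n\Big(a-1-\varepsilon-\frac C{\varepsilon\sqrt n}\Big)\,\Big|\,B\Big)\le\frac{6\sqrt{C\varepsilon}}{a-1-\varepsilon}+o(1).
$$

Finally, by Lemma 1(ii) and the Proposition,

$$
P_n\ge P(B,\ D_1+\cdots+D_n\text{ is even})-P(B\cap F)=P(B)\big[\tfrac12-P(F\mid B)\big]+o(1),
$$

and (2.8) follows. □

PROOF OF PART (c). By (2.4), $\limsup P_n\le\frac12e^{-c}<\frac12$.

For the lower bound, (1.3) and (2.5) show that $\mu(x)-c\log x$ is bounded on the positive integers. It is then bounded on $[1,\infty)$, because $\mu$ and $\log$ each change by at most $1$ between consecutive integers. Hence there is a constant $K$ with $\delta_n\le K$ for all $n$.

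Let $0<\varepsilon<1$. Any $x,y$ as in (2.7) are at least $1/\varepsilon>1$, so

$$
\mu(x)+\mu(y)-\mu(\varepsilon n)\ge\mu(n)-\mu(\varepsilon n)-K .
$$

By (2.5), the right side tends to $c\log(1/\varepsilon)-K$. Take $a=2$, and choose $\varepsilon$ so small that this limit exceeds $2$ and the right side of (2.8) is positive. Then (2.7) holds for all large $n$, and Lemma 3 gives $\liminf P_n>0$. □

PROOF OF THE COROLLARY. By (2.6), $P_n\to0$ along any subsequence on which $\delta_n\to\infty$. The last paragraph of the preceding proof shows that $\liminf P_n>0$ along any subsequence on which $\delta_n$ is bounded above. Together with $\limsup P_n<\frac12$, these two facts give both equivalences. □

PROOF OF PART (d). By (2.4), $\limsup P_n\le\frac12$. For the lower bound, put

$$
\beta=\limsup_{n\to\infty}[\mu(n)-\mu(\sqrt n)].
$$

We claim that $ED-\beta>1$. If $ED<\infty$, then $\beta=0$, and $ED>1$ because $D$ is even with positive probability. If $ED=\infty$, then (1.4) holds, so $P(D>u)\le A/(u\log u)$ for some constant $A$ and all $u\ge2$. Integrating from $\sqrt n$ to $n$ gives $\beta\le A\log2<\infty$. This proves the claim.

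Fix $a$ with $1<a<ED-\beta$. Any $x,y$ as in (2.7) satisfy $x\ge1/\varepsilon$ and $y\ge\sqrt n$, so

$$
\mu(x)+\mu(y)-\mu(\varepsilon n)\ge\mu(1/\varepsilon)-[\mu(n)-\mu(\sqrt n)].
$$

As $\varepsilon\downarrow0$, $\mu(1/\varepsilon)$ increases to $ED$. Thus for every sufficiently small $\varepsilon$, we have $a>1+\varepsilon$, and (2.7) holds for all large $n$. Apply Lemma 3 with $c=0$ and let $\varepsilon\downarrow0$ to conclude that $\liminf P_n\ge\frac12$. □
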